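\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\n}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Triangle groups with $R_1R_2R_3$ elliptic]{Complex hyperbolic triangle groups with $R_1R_2R_3$ elliptic: reflections of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complex hyperbolic $(p_1,p_2,p_3)$-triangle groups generated by reflections of any order $p\ge2$, assuming only that $R_1R_2R_3$ is elliptic. We prove that a discrete group of this kind either lies in one of two classical families related to Mostow's groups, or is one of forty explicit groups. Thirty-nine of these are discrete, and one is left undecided.
\end{abstract}

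\maketitle

\section{Introduction}

Fix an integer $p\ge2$. Let $R_1,R_2,R_3\in\mathrm U(2,1)$ be complex reflections with eigenvalues $e^{2\pi i/p},1,1$. We assume that their polar vectors $\n_j$ are linearly independent and scaled so that $\ip{\n_j}{\n_j}=2\sin(\pi/p)$. We call $\Gamma=\langle R_1,R_2,R_3\rangle$ a \emph{$(p_1,p_2,p_3)$-triangle group} if, with indices modulo $3$,
$$|\ip{\n_{j-1}}{\n_{j+1}}|=2\cos(\pi/p_j),\qquad p_j\in\{3,4,\dots,\infty\}.$$
Then $R_{j-1}$ and $R_{j+1}$ have braid length $p_j$. For $p=2$ their mirrors meet at angle $\pi/p_j$.

One real parameter remains, which we record by $\tau=e^{-2\pi i/p}\,\mathrm{tr}(R_1R_2R_3)$. If $|\ip{\n_1}{R_3^{-1}\n_2}|=2\cos(\pi/p_4)$ with $p_4\in[2,\infty]$, we say that $\Gamma$ has \emph{type} $(p_1,p_2,p_3;p_4)$. The type determines $\tau$ up to complex conjugation. Two groups are \emph{equivalent} if they are related by the changes of generators in Section~\ref{sec-tri}.

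We call $\Gamma$ \emph{classical} if it is equivalent to a $(3,3,3)$-triangle group or has type $(n,n,n;n)$. These are Mostow's groups and certain subgroups of them \cite{mo1,pp}. For their discreteness we refer to \cite{mo2,sau,par}.

For $p=2$ and $R_1R_2R_3$ elliptic, non-discreteness was proved by Schwartz \cite{sch} for ideal triangles, and by Pratoussevitch \cite{pra} and Sun \cite{sun} for $p_3=\infty$. Parker \cite{par} classified the equilateral groups. The closest result to ours is that of Liao and Parker \cite{lp}, who treat involutions when $p_4$ is an integer or $\infty$ and $p_1\le p_2\le p_3\le p_4$.

For $p\ge3$ the signature condition is different, and further groups appear. Parker and Paupert \cite{pp} found the equilateral candidates, and Deraux, Parker and Paupert \cite{dpp1} showed that only finitely many of the non-classical ones are lattices. The non-equilateral lattices of \cite{dpp2} come from a computer search by Thompson \cite{tho} over integers $p_1,\dots,p_4$ up to $2000$.

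Our main result allows every order $p$ and makes no assumption on $p_4$.

\begin{thm}\label{main}
Let $\Gamma$ be a non-classical $(p_1,p_2,p_3)$-triangle group, generated by reflections of order $p\ge2$, in which $R_1R_2R_3$ is elliptic. If $\Gamma$ is discrete, then it is equivalent to a group in Table~\ref{tab}. Conversely, every group in Table~\ref{tab} is discrete, except possibly $\mathbf U_2$ with $p=3$.
\end{thm}

\begin{table}[ht]
$$\begin{array}{|l|l|l|l|}\hline
\text{Family}&\text{Type}&(a_1,a_2,a_3)&p\\ \hline
\mathbf S_1&(3,3,4;4)&(-1,3,5)/14&3,4,5,6,8,12\\
\mathbf S_2&(3,3,4;5)&(-1,5,11)/30&3,4,5\\
\mathbf S_4&(3,4,4;2)&(-1,1,3)/6&4,5,6,8,12\\
\mathbf S_5&(5,5,5;3)&(-1,1,5)/10&3,4,5,10\\
\mathbf E_1&(3,3,4;6)&(0,1,3)/8&3,4,6\\
\mathbf E_2&(3,4,4;4)&(0,1,2)/6&3,4,6,12\\
\mathbf H_1&(3,3,4;7)&(2,3,16)/42&2,7\\
\mathbf H_2&(3,3,5;5)&(1,3,11)/30&2,3,5,\overline5,10\\
\sigma_5&(4,4,4;5)&(2,5,8)/30&2,3,4\\ \hline
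\mathbf I_1&(3,3,5;5/2)&(-1,1,3)/6&5\\
\mathbf I_2&(4,4,10;5/2)&(0,1,4)/10&5\\
\mathbf U_1&(14,14,14)&(4,7,10)/42&2\\
\mathbf U_2&(9,18,18;18)&(2,3,4)/18&2,3\\ \hline
\end{array}$$
\caption{Here $\tau=-\sum_j e^{-2\pi ia_j}$, except that the entry $\overline5$ stands for $p=5$ with the conjugate value of $\tau$.}\label{tab}
\end{table}

The first nine rows are the lattices of \cite{dpp2}, with the names used there. We have not been able to decide whether $\mathbf U_2$ is discrete for $p=3$. For involutions the answer is complete.

\begin{cor}\label{cor}
Let $p=2$ and let $R_1R_2R_3$ be elliptic. Then $\Gamma$ is discrete if and only if it is equivalent to $\mathbf H_1$, $\mathbf H_2$, $\sigma_5$, $\mathbf U_1$ or $\mathbf U_2$, or has type $(n,n,n;n)$ with $n\in\{5,7,8,9,10,12,18\}$.
\end{cor}

The group $\mathbf U_1$ was found in \cite{par}. The type $(9,18,18;18)$ satisfies the hypotheses of \cite{lp} but is missing from the solutions found there, since two terms of their cosine equation cancel. We do not claim that $\mathbf U_2$, $\mathbf I_1$ or $\mathbf I_2$ is new up to commensurability.

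Section~\ref{sec-back} contains background and Section~\ref{sec-out} divides the proof into two cases. Sections~\ref{sec-B} and~\ref{sec-U} find the possible values of $\tau$ in each case, and Section~\ref{sec-p} finds the possible values of $p$.

\section{Background}\label{sec-back}

\subsection{Complex hyperbolic triangle groups}\label{sec-tri}
Throughout we write
$$\theta=\pi/p,\quad q=e^{2i\theta},\quad h=2\sin\theta,\quad \epsilon=ie^{i\theta},\quad \kappa=\tfrac12-\tfrac1p,\quad g=R_2R_3,\quad W=R_1R_2R_3 .$$
Thus $R_j\mathbf z=\mathbf z+\epsilon\ip{\mathbf z}{\n_j}\n_j$. Put
\begin{gather*}
X_j=|\ip{\n_{j-1}}{\n_{j+1}}|^2-2\quad(j=1,2,3),\qquad X_4=|\ip{\n_1}{R_3^{-1}\n_2}|^2-2,\\
\lambda=X_1+X_2+X_3+3,\qquad D=2+2\,\mathrm{Re}\,\tau .
\end{gather*}
Whenever $X_j\le2$ we write $X_j=2\cos(2\pi/p_j)$, allowing non-integer $p_j$ after a change of generators. If $X_1=\xi+\xi^{-1}$, then $g$ has eigenvalues $1,-q\xi,-q\xi^{-1}$.

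Expanding the trace of $W$ gives $\tau+\lambda=-\epsilon\ip{\n_2}{\n_1}\ip{\n_3}{\n_2}\ip{\n_1}{\n_3}$. So $p,X_1,X_2,X_3,\tau$ determine the generators up to conjugacy, and
\begin{equation}\label{circle}
|\tau+\lambda|^2=(X_1+2)(X_2+2)(X_3+2),\qquad X_3+X_4=X_1X_2-D.
\end{equation}
The first of these equations can be rewritten as
\begin{equation}\label{cubic}
Q:=4+X_1X_2X_3-X_1^2-X_2^2-X_3^2=|\tau|^2-1+\lambda D .
\end{equation}
The Gram matrix of the $\n_j$ has determinant $-\Delta$, where
$$\Delta=2\sin3\theta-2\sin\theta\,\mathrm{Re}\,\tau+2\cos\theta\,\mathrm{Im}\,\tau .$$
The signature is $(2,1)$ exactly when $\Delta>0$. For $p=2$ this says $D<0$.

If $W$ is elliptic, we write $\tau=-\sum e^{\mp2\pi ia_j}$ with $a_1+a_2+a_3=1/2$. We say that $\Gamma$ has \emph{sign} $+$ for the upper choice and sign $-$ for the lower. Then
\begin{equation}\label{F}
\Delta=F(\pm\kappa),\qquad\text{where } F(y)=8\prod_{j}\sin\pi(a_j+y).
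\end{equation}

Equivalence is generated by conjugation, by cyclic permutation of the $R_j$, and by replacing $(R_1,R_2,R_3)$ with $(R_1,R_3,R_3^{-1}R_2R_3)$ or $(\overline R_3^{\,-1},\overline R_2^{\,-1},\overline R_1^{\,-1})$. These moves preserve $\tau$ and discreteness. They act on the point $(X_1,X_2,X_3)$ through the permutations and the involution $X_3\mapsto X_4$. We call its orbit the \emph{orbit of $\Gamma$}. All coordinates in this orbit are at least $-2$. For $p=2$ we also allow complex conjugation, and so we take the sign to be $+$.

\subsection{Groups generated by two reflections}

\begin{thm}[Knapp \cite{kna}; see also Section 3 of \cite{mo2}]\label{knapp}
Suppose that a hyperbolic triangle has angles $\pi\alpha,\pi\beta,\pi\gamma$, and that the rotations about its vertices through twice these angles generate a discrete group. Then, up to order and with $k,l,m\in\mathbb N\cup\{\infty\}$, the triple $(\alpha,\beta,\gamma)$ is one of
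$$(\tfrac1k,\tfrac1l,\tfrac1m),\ (\tfrac1k,\tfrac1k,\tfrac2l),\ (\tfrac12,\tfrac1l,\tfrac2l),\ (\tfrac13,\tfrac1l,\tfrac3l),\ (\tfrac1l,\tfrac1l,\tfrac4l),\ (\tfrac2l,\tfrac2l,\tfrac2l),\ (\tfrac13,\tfrac17,\tfrac27).$$
\end{thm}

For $m\ge3$ let
$$\Sigma_m=[4,\infty)\cup\{4\cos^2(\pi/l):l=2,3,\dots\}\cup\{4\cos^2(2\pi/m)\},$$
with $4\cos^2(2\pi/5)$ added when $m=3$. For later comparison, the numbers $4\cos^2(\pi/l)$ begin
\begin{gather*}
0,\ 1,\ 2,\ 2.618,\ 3,\ 3.247,\ 3.414,\ 3.532,\ 3.618,\\
3.683,\ 3.732,\ 3.771,\ 3.802,\ 3.827,\ 3.848,\ 3.865.
\end{gather*}
A \emph{root} is an image of some $\n_j$ under $\Gamma$.

\begin{lem}\label{two}
\begin{enumerate}
\item[(a)] Suppose that two rotations of order $m\ge3$ of the hyperbolic plane, with centres at distance $\rho>0$, generate a discrete group. Then $T=4\sin^2(\pi/m)\cosh^2(\rho/2)$ lies in $\Sigma_m$, and $T\ge1$.
\item[(b)] If $\Gamma$ is discrete, $p\ge3$, and $\n,\n'$ are non-proportional roots, then $|\ip{\n}{\n'}|^2\in\Sigma_p$.
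\end{enumerate}
\end{lem}

\begin{proof}
(a) If $T<4$, there is a triangle with base $\rho$ and base angles $\pi/m$. Its apex angle $\pi\gamma$ satisfies $T=4\cos^2(\pi\gamma/2)$. By Theorem~\ref{knapp}, either $\gamma=2/l$ with $l\ge3$, or $\gamma=4/m$ with $m\ge7$.

(b) Let $T=|\ip\n{\n'}|^2$ and let $R,R'$ be the corresponding reflections. If $T>h^2$, apply (a) in the complex line spanned by $\n$ and $\n'$.

If $0<T<h^2$, this span is definite. So $R$ and $R'$ give two rotations of order $p$ in a finite subgroup of $\mathrm{SO}(3)$, with distinct axes at an angle $\phi$, where $T=h^2\cos^2(\phi/2)$. Hence $(p,|\cos\phi|)$ is $(3,1/3)$, $(3,\sqrt5/3)$, $(4,0)$ or $(5,1/\sqrt5)$. In each case $T\in\Sigma_p$.

If $T=h^2$, then $R^{-1}R'$ is a non-vertical Heisenberg translation. Its commutators with its conjugates by $R$ and by $R^2$ are vertical translations, whose lengths have ratio $\sin4\theta/\sin2\theta$. This ratio must be rational, so $p\in\{3,4,6\}$ and $T\in\{3,2,1\}$.
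\end{proof}

\section{Outline of the proof of Theorem \ref{main}}\label{sec-out}

Until Section~\ref{sec-conv} we assume that $\Gamma$ is discrete and non-classical, and that $W$ is elliptic.

\begin{lem}\label{reg}
The eigenvalues of $W$ are distinct roots of unity. In particular, $\tau\ne-1$. Every coordinate in the orbit of $\Gamma$ that is at most $2$ has the form $2\cos2\pi y$ with $y\in\mathbb Q$.
\end{lem}

\begin{proof}
By discreteness $W$ has finite order. Since the $\n_j$ form a basis, a vector fixed by $W$ is orthogonal to all of them. So $1$ is not an eigenvalue of $W$.

If $\mu$ were a repeated eigenvalue, its eigenspace would meet $\n_1^\perp$. Then $\mu$ would be an eigenvalue of $g$, giving $X_1=-2\,\mathrm{Re}(\bar q\mu)$. The same would hold for every coordinate in the orbit, so $\Gamma$ would have type $(n,n,n;n)$.

Finally, let $X_1=\xi+\xi^{-1}$ with $|\xi|=1$. Then $g$ has either a repeated eigenvalue or finite order. In both cases $\xi$ is a root of unity.
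\end{proof}

The next lemma rests on the shape of the real surface \eqref{cubic}; compare \cite{bg}.

\begin{lem}\label{dich}
One of the following holds.
\begin{enumerate}
\item[(B)] The orbit of $\Gamma$ lies in $[-2,2]^3$.
\item[(U)] $D<0$, we may take $0<a_1<a_2<a_3$, and every coordinate in the orbit is at least $2\cos2\pi a_1$. In particular $1/p_j\le a_1<1/6$ for $j=1,2,3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $D\ge0$. As $\tau\ne-1$, equation \eqref{circle} and the AM--GM inequality give
$$\lambda-1<|\tau+\lambda|\le\tfrac14(X_1+2)(X_2+2)+X_3+2 .$$
This says $(2-X_1)(2-X_2)>0$. So at every point of the orbit the three coordinates lie on the same side of $2$. Each move keeps two coordinates, and (B) follows.

Suppose that $D<0$. Since $D=\prod(1-e^{2\pi ia_j})$, we can choose the sign and the $a_j$ so that $0<a_1<a_2<a_3$. Then $D=-8\prod\sin\pi a_j$. Put $A_j=2\cos2\pi a_j$. For $X_1=\xi+\bar\xi\in[-2,2)$, multiplying \eqref{cubic} by $2-X_1$ turns it into
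\begin{equation}\label{ellipse}
\bigl|(1-\bar\xi)X_2+(1-\xi)X_3+D\bigr|^2=(X_1-A_1)(X_1-A_2)(X_1-A_3).
\end{equation}
Hence no real point of the surface has a coordinate in $[-2,A_3)\cup(A_2,A_1)$.

The slices with $A_3\le X_1\le A_2$ are ellipses that shrink to a point at each end, so their union is connected. At the end $X_1=A_3$ we have
$$X_2=X_3=\frac{-D}{2-A_3}=\frac{2\sin\pi a_1\sin\pi a_2}{\sin\pi a_3}<1<A_1 .$$
Therefore $X_2,X_3\le A_2$ on the whole union. It follows that if one coordinate in the orbit is less than $A_1$, then all of them lie in $[A_3,A_2]$.
\end{proof}

The proof now has three steps.

\emph{Step 1.} In case (B) the orbit is finite, and we use the classification of algebraic solutions of Painlev\'e~VI. The link between that equation and triples of reflections goes back to \cite{dm,boa}.

\emph{Step 2.} In case (U) we use Galois conjugation, as in \cite{sch,pra}. It gives triangle inequalities that involve only $p_1,p_2,p_3$.

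\emph{Step 3.} For each remaining $\tau$ we restrict $p$ by applying Knapp's theorem to subgroups, following the approach of \cite{dpp1}.

\section{The case (B)}\label{sec-B}

\begin{prop}\label{propB}
In case (B), either $\Gamma$ belongs to one of the first nine families of Table~\ref{tab}, for some $p$ and some sign, or it is $\mathbf I_1$ or $\mathbf I_2$ with $p=5$ and sign $+$.
\end{prop}

We use the following part of the classification of Lisovyy and Tykhyy.

\begin{thm}[Theorem 1 of \cite{lt}]\label{LT}
Let $\tau\neq-1$. A finite orbit in $[-2,2]^3$ is a single point, or contains a point of type $(3,3,3;n)$, $(3,4,4;2)$ or $(4,4,n;n')$ with $1/n+1/n'=1/2$, or contains a point of one of the following nineteen types:
\begin{enumerate}
\item[(a)] $(3,3,4;n)$ for $n=4,5,6,7$, $(3,3,5;5)$, $(4,4,4;5)$, $(5,5,5;3)$;
\item[(b)] $(3,3,\frac52;\frac52)$, $(\frac52,\frac52,\frac52;3)$;
\item[(c)] $(3,3,4;\frac72)$, $(3,3,4;\frac73)$, $(3,4,8;\frac83)$, $(3,4,5;\frac{10}3)$, $(4,10,5;\frac{10}3)$;
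\item[(d)] $(4,4,4;\frac52)$, $(3,3,4;\frac52)$, $(3,5,4;\frac52)$, $(4,6,10;\frac52)$, $(3,3,5;\frac52)$.
\end{enumerate}
\end{thm}

In the notation of \cite{lt} we have $(X,Y,Z)=-(X_1,X_2,X_3)$, $\omega_X=\omega_Y=\omega_Z=D$ and $\omega_4=|\tau|^2+3D-1$. Their Cayley orbits have $\tau=-1$. The list above consists of their orbits I--IV and those of their $45$ exceptional orbits with $|\omega_X|=|\omega_Y|=|\omega_Z|$. They work up to changing the signs of two coordinates, which preserves our surface only when $D=0$. In that case each listed orbit with $\tau\ne-1$ has a point with a zero coordinate, and so is invariant under these changes.

\begin{proof}[Proof of Proposition~\ref{propB}]
By Lemma~\ref{reg}, every coordinate in the orbit is twice the cosine of a rational multiple of $\pi$. By \eqref{circle}, they all lie in the number field $\mathbb Q(X_1,\dots,X_4)$. So the orbit is finite.

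If the orbit is a single point, the type is $(n,n,n;n)$, which is classical, as is $(3,3,3;n)$. The type $(3,4,4;2)$ and those in (a) are in the table. Every point of the orbits in (b) has an entry $5/2$, so these do not occur.

All the other orbits have $D\ge0$. Hence $p\ge3$, and Lemma~\ref{two}(b) shows that each entry is an integer, $\infty$ or $p/2$, or is $5/2$ with $p=3$. This excludes (c), because the orbit of $(3,3,4;\frac72)$ contains $(\frac72,\frac72,\frac{14}5)$.

For $(4,4,n;n')$ we may take $n$ to be an integer, as $n=\infty$ gives $\tau=-1$. The same restriction then leaves $(4,4,4;4)$, the type $(4,4,3;6)$, which is equivalent to $\mathbf E_2$, and $(4,4,10;\frac52)$.

It remains to treat six types $(n_0,n,n_1;\frac52)$, with $p\in\{3,5\}$. Change generators so that $p_1=5/2$ and $p_3=n$. The span $V$ of $\n_2,\n_3$ is definite, and $\langle R_2,R_3\rangle$ acts on $\mathbb P(V)$ as the icosahedral group. That group reverses each of its axes, so $V$ contains a root $\n'$ orthogonal to $\n_2$.

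The projection of $\n_1$ to $V$ has squared norm $h+\Delta/(h^2-X_1-2)$. Expanding it in the basis $\n_2,\n'$ gives
$$|\ip{\n_1}{\n'}|^2=h^2+\frac{h\Delta}{h^2-4\cos^2(2\pi/5)}-4\cos^2\frac\pi n .$$
The values are as follows, where a dash means $\Delta\le0$.
$$\begin{array}{|l|l|cc|cc|}\hline
\text{Type}&2\tau&p=3,\,+&p=3,\,-&p=5,\,+&p=5,\,-\\ \hline
(4,4,4;5/2)&-0.382\pm0.662i&1.438&\text{--}&2.511&1.253\\
(3,3,4;5/2)&0.618\pm1.070i&\text{--}&\text{--}&3.209&1.173\\
(3,5,4;5/2)&-1\pm1.732i&1.528&\text{--}&3.338&0.044\\
(4,6,10;5/2)&-2\pm1.236i&1.555&0.737&3.176&0.824\\
(4,4,10;5/2)&-2\pm2.351i&2.924&1.368&\mathbf{5.236}&0.764\\
(3,3,5;5/2)&0&\text{--}&\text{--}&\mathbf{2.618}&\mathbf{2.618}\\ \hline
\end{array}$$
Only the bold entries lie in $\Sigma_p$. They are $\mathbf I_2$ and $\mathbf I_1$; for the latter the two signs give the same group.
\end{proof}

\section{The case (U)}\label{sec-U}

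Let $\mathbf U_3$ be the family of type $(10,30,30;30)$, for which $(a_1,a_2,a_3)=(3,4,8)/30$.

\begin{prop}\label{propU}
In case (U), $\Gamma$ belongs to $\mathbf U_1$, $\mathbf U_2$ or $\mathbf U_3$, for some $p$ and some sign.
\end{prop}

We order the generators so that $7\le p_1\le p_2\le p_3$. We write $x_j=1/p_j$, and $\|y\|$ for the distance from $y$ to $\mathbb Z$.

\subsection{Technical lemmas}
The sums of three unit complex numbers with product $1$ fill a closed deltoid. Its boundary points are $\tau=-2\zeta+\bar\zeta^2$ with $|\zeta|=1$. At such a point, with $w=2\,\mathrm{Re}\,\zeta$,
\begin{equation}\label{bdry}
|\tau|^2=5+6w-2w^3,\qquad |\tau|^2-1+\lambda D=(2-w)\bigl(2(w+1)^2-\lambda w\bigr).
\end{equation}
By Lemma~\ref{reg}, every Galois conjugate of $\tau$ lies in the deltoid and differs from $-1$.

\begin{lem}\label{tri}
Let $(2\cos2\pi y_j)_{j=1}^3$, with $0\le y_j\le1/2$, be Galois conjugate to a point in the orbit of $\Gamma$. If some $y_j>1/6$, then each $y_j$ is strictly less than the sum of the other two.
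\end{lem}

\begin{proof}
We use the conjugate of \eqref{cubic}. Suppose that $y_1\ge y_2+y_3$ and $y_1>1/6$. Then $1\le\lambda<8$ and
$$Q=-\bigl(X_1-2\cos2\pi(y_2+y_3)\bigr)\bigl(X_1-2\cos2\pi(y_2-y_3)\bigr)\le0 .$$
The right side of \eqref{cubic} is affine in $\lambda$. At $\lambda=1$ it is $|\tau+1|^2>0$. At $\lambda=8$ it is $|\tau+8|^2-49$. This takes its minimum over the deltoid on the boundary, where it equals $2(2-w)(w-1)^2\ge0$. So $Q>0$, a contradiction.
\end{proof}

\begin{lem}\label{five}
Either $p_1=p_2=p_3$, or $(p_1,p_2,p_3)$ is one of
$$(7,7,14),\quad(9,9,18),\quad(8,24,24),\quad(9,18,18),\quad(10,30,30).$$
\end{lem}

\begin{proof}
Call an integer $k$, coprime to the finite $p_j$, \emph{bad} if the numbers $y_j=\|kx_j\|$ violate Lemma~\ref{tri}. By that lemma, no bad $k$ exists. For every $n\ge7$ there is a $k$ coprime to $n$ with $\|k/n\|\ge3/10$. Hence $p_3=\infty$ forces $p_1=\infty$, and we may assume $p_3<\infty$.

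Let $P_j=\mathrm{lcm}(2,p_j)$ and $N=\mathrm{lcm}(P_1,P_2,P_3)$. We use two facts about units modulo $N$.
\begin{enumerate}
\item[(i)] Let $k$ be a unit and $\ell$ a prime with $N/\ell$ an even integer. The $\ell$ residues $k+tN/\ell$ are units with at most one exception, and with none if $\ell^2\mid N$.
\item[(ii)] If $4\nmid N$, then $k=N/2+2$ is a unit. Here $\|kx_j\|$ is $2x_j$ for odd $p_j$ and $\frac12-2x_j$ for even $p_j$. So if exactly one $p_j$ is even, then $x_1+x_2+x_3>1/4$.
\end{enumerate}

\emph{(1) Any two of the $P_j$ have least common multiple $N$.} Otherwise two of them divide $N/\ell$ for some prime $\ell$. The units $k=1+tN/\ell$ fix the corresponding two $x_j$ modulo $1$, and these have sum at most $2/7$.

Write $1/n$ for the third. By (i), one of these units has $\|k/n\|\ge\lfloor\ell/2\rfloor/\ell-1/n$. This is at least $2/7$ unless $\ell=3$ and $n=9,12,15$, where we can obtain $4/9$, $5/12$, $4/15$ respectively. So $k$ is bad, except for $(7,7,15)$ and $(7,8,15)$. For these two we take $\ell=5$ instead.

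\emph{(2) If $\{j,l\}=\{2,3\}$ and $c=N/P_l>1$, then $p_l$ is odd and $x_1=x_j+x_l/2$.} By (1), $c=P_1/\gcd(P_1,P_l)$, which divides $p_1$. Let $K$ be the group of units congruent to $1$ modulo $P_l$. It fixes $x_l$ and moves $x_1$ and $x_j$ by multiples of $1/c$.

Call $k\in K$ \emph{large} if $\|kx_1\|>1/6$. Choose a prime $\ell\mid c$ and partition $K$ into the sets in (i). Each has at least $\max(2,\ell-1)$ elements. Since $\|kx_1\|\ne1/6$, at most $\lceil\ell/3\rceil$ of them are not large. So at least half of $K$ is large. For large $k$, Lemma~\ref{tri} gives
\begin{equation}\label{star}
\|k(x_1\pm x_j)\|<x_l\quad\text{for some choice of sign.}
\end{equation}

First suppose that $x_1+x_2+x_3\le1/c$. Then \eqref{star} can hold only if the sign is minus, $k$ fixes $x_1-x_j$, and $x_1-x_j<x_l$. The stabiliser of $x_1-x_j$ contains $1$ and all large elements, so it is all of $K$. Thus $x_1-x_j$ is a multiple of $1/P_l$. It is not zero, for otherwise $N=P_1$ and $p_l\le N/2\le p_1$, giving $p_l=p_1$ and $c=1$. Hence $x_1-x_j=1/P_l=x_l/2$, as claimed.

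Now suppose that $x_1+x_2+x_3>1/c$; we show that this is impossible. We have $p_1\in\{c,2c\}$, so $\gcd(P_1,P_l)=2$, and (1) gives $P_j=N$.

If $x_1<x_j+x_l$, then $0<x_1-x_l<x_j\le2/N$. So $p_j=N/2$ is odd and $x_1-x_l=1/N$. It follows that exactly one of $p_1,p_l$ is even, that $N=p_1p_l$, and that $p_l=p_1+1\ge10$. Then $x_1+x_2+x_3\le\frac19+\frac1{10}+\frac1{45}<\frac14$, against (ii).

If $x_1\ge x_j+x_l$, then $2x_1>1/c$, so $p_1=c$, which is then odd. Now \eqref{star} forces $k(x_1\pm x_j)\equiv\pm x_j$ modulo $1$. Since $P_j=N$, this holds for at most one $k$ for each sign. But $K$ has at least $\varphi(c)/2\ge3$ large elements.

\emph{(3) We have $P_2=P_3=N$.} Suppose that $c=N/P_l>1$. If also $P_j\ne N$, then applying (2) twice gives $x_2=x_3$, against (1). So $P_j=N$, and
$$2/N\ge x_j=x_1-x_l/2\ge x_l/2=c/N .$$
Hence $p_j=N/2=P_l$ is even, which contradicts $P_j=N$.

\emph{(4) Either $p_1\mid p_2=p_3$, or the triple is $(7,7,14)$ or $(9,9,18)$.} If the first alternative fails, then $p_2=N/2$ is odd and at least one of $p_1,p_3$ is even. If both are even, then $x_1\ge3/N=x_2+x_3$, and $N/2+2$ is bad. Otherwise (ii) gives $x_1+x_2+x_3>1/4$, which leaves only the two stated triples.

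\emph{(5) The triples $(n,sn,sn)$ with $s\ge2$.} Suppose that $s$ has a prime factor $\ell\ge7$. Choose a unit $k$ with $\|k/n\|\ge3/10$. Using (i), we can change it without altering $\|k/n\|$ so that $\|k/sn\|\le1/7$. It is then bad. So the prime factors of $s$ are at most $5$.

Any $k\in(n/6,n/2]$ coprime to $sn$ is bad. For $n\ge22$ the interval $(n/4,n/2]$ contains two primes \cite{ram}. Both exceed $5$ and their product exceeds $n$, so one of them is bad.

For $7\le n\le21$, let $k$ be the least prime not dividing $sn$ with $\|k/n\|>1/6$. We must have $k>n/2$. The possibilities are as follows, where the minimality of $k$ forces $s_0\mid s$.
$$\begin{array}{c|cccccccccccc}
n&7&7&8&8&9&9&10&11&12&13&14&21\\
k&5&11&5&11&5&7&7&7&7&7&11&11\\
s_0&6&30&3&15&2&10&3&30&5&15&15&5
\end{array}$$
In each case $\|k/n\|\ge2k/(sn)$, so that $k$ is bad, unless $(n,s)$ is $(8,3)$, $(9,2)$ or $(10,3)$.
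\end{proof}

\subsection{Proof of Proposition~\ref{propU}}
Equation \eqref{cubic} does not involve $p$. Its solutions with $p_1=p_2=p_3$ and $W$ of finite order were found by Parker \cite[Section 3]{par}. (See \cite{sch} for $p_1=\infty$; the two solutions added in \cite{dpp2} have $p_1\le5$.) The only one with $p_1\ge7$, $D<0$ and distinct eigenvalues has $p_1=14$ and $\tau=e^{\pm2\pi i/3}(1+2\cos(\pi/7))$. This is $\mathbf U_1$.

It remains to treat the five triples in Lemma~\ref{five}. Note that $-1<D<0$, and that $X_4>1$ by Lemma~\ref{dich}. For $(7,7,14)$, equation \eqref{circle} gives $X_4<0.76$, a contradiction.

For $(9,9,18)$ it gives $X_4<1.47$. So $X_4=2\cos2\pi z$ with $z$ rational and $1/9<z<1/6$. Since $18z\notin\mathbb Z$, fact (i) above provides a Galois automorphism that fixes $e^{2\pi i/18}$ and moves $z$ by $1/2$, by $+1/3$, or by $\pm(\ell-1)/(2\ell)$ with $\ell\ge5$. The image $z'$ has $\|z'\|>2/5-1/6>2/9$. This contradicts Lemma~\ref{tri} for the point $(X_1,X_2,X_4)$.

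For $(8,24,24)$, $(9,18,18)$ and $(10,30,30)$ we have, respectively,
$$(\lambda,Q)=(8.278,-0.186),\quad(8.291,0),\quad(8.531,-0.080),$$
where the zero is exact. We claim that every solution $\tau\ne-1$ of \eqref{cubic} in the deltoid has $|\tau|^2>6$.

Since $Q=|\tau+1|^2+(\lambda-1)D\le0$, we have $D<0$, and so $|\tau|>1$. Among the points of the deltoid with modulus $|\tau|$, the real part is least at a boundary point with $1\le w<2$. If $|\tau|^2\le6$, then $w>1.64$, and \eqref{bdry} gives $Q>w(2-w)(8.49-\lambda)$. The right side is positive in the first two cases and exceeds $-0.03$ in the third. This contradiction proves the claim.

Let $L=\mathbb Q(e^{2\pi i/p_3})$. The claim applies to every conjugate of $\tau$ over $L$. Now $|\tau|^2=3+2\,\mathrm{Re}(\eta_1+\eta_2+\eta_3)$, where the $\eta_i$ are ratios of eigenvalues of $W$ and have product $1$. As $6\mid p_3$, the mean of the conjugates over $L$ of a root of unity outside $L$ has modulus at most $1/4$. If some $\eta_i\notin L$, then two of them lie outside $L$, and the mean of $|\tau|^2$ is at most $6$. So all the $\eta_i$ lie in $L$.

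Therefore $a_2-a_1=i/p_3$ and $a_3-a_2=j/p_3$ for positive integers $i,j$, and
$$a_1=\frac16-\frac{2i+j}{3p_3}\ge\frac1{p_1}.$$
For $(9,18,18)$ this forces $i=j=1$, which is $\mathbf U_2$. For $(8,24,24)$ it also forces $i=j=1$, and then the two sides of \eqref{ellipse} differ by $0.040$. For $(10,30,30)$ the pair $(i,j)$ is $(1,1)$, $(1,2)$, $(1,3)$, $(2,1)$, $(2,2)$ or $(1,4)$. In the first five cases the two sides of \eqref{ellipse} differ by $0.129$, $0.089$, $0.044$, $0.051$ and $0.006$. The last case is $\mathbf U_3$. \qed

\section{The order of the generators}\label{sec-p}

We must now find the possible $p$ for the first nine families and for $\mathbf U_1,\mathbf U_2,\mathbf U_3$. By \eqref{F}, sign $+$ requires $\kappa>-a_1$, and sign $-$ with $p\ge3$ requires $a_2<\kappa<a_3$. For $\mathbf S_4$ and $\mathbf S_5$ the number $\tau$ is real, and we take sign $+$.

\subsection{The families $\mathbf E_2$, $\mathbf H_1$, $\mathbf H_2$, $\sigma_5$, $\mathbf U_2$, $\mathbf U_3$}\label{sec-red}
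The orbit of each of these families contains a point at which $x=1/p_1$ is one of the $a_j$. Let $a'<a''$ be the other two, and put $\beta=a''-a'$. The following table gives this point, together with the values of $p$ that will survive for sign $+$.
$$\begin{array}{|l|l|c|l|}\hline
&(p_1,p_2,p_3)&\beta&p\\ \hline
\mathbf E_2&(6,4,4)&1/3&3,4,6,12\\
\mathbf H_1&(14,7,7)&1/3&2,3,7\\
\mathbf H_2&(10,5,5)&1/3&2,3,5,10,15\\
\sigma_5&(6,5,5)&1/5&2,3,4,5,6,12\\
\mathbf U_2&(9,18,18)&1/18&2,3,18\\
\mathbf U_3&(10,30,30)&2/15&5\\ \hline
\end{array}$$

Here $W$ and $g$ share an eigenvalue, with eigenvectors $\mathbf e$ and $\mathbf f$ respectively. From $\ip{W\mathbf e}{\mathbf f}=\ip{g\mathbf e}{\mathbf f}$ we get $\ip{g\mathbf e}{\n_1}\ip{\n_1}{\mathbf f}=0$. In either case $\mathbf e$ is an eigenvector of $g$ and is fixed by $R_1$. It is not null, because $W$ has distinct unit eigenvalues. So $\langle R_1,g\rangle$ acts discretely on $\mathbb P(\mathbf e^\perp)$.

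After scaling to determinant $1$, compatibly with $W=R_1g$, the restrictions of $R_1$, $W$, $g$ to $\mathbf e^\perp$ have traces
$$\mp2\cos\theta,\qquad 2\cos\pi\beta,\qquad 2\cos\pi(\kappa\mp x).$$

For sign $+$ these traces define the rotation group of a hyperbolic triangle with angles $\pi/p$, $\pi\beta$, $\pi|\kappa-x|$. Theorem~\ref{knapp} leaves the values of $p$ in the table.

For sign $-$ we have $a'<\kappa<a''$, and we obtain a spherical triangle with angles $\pi/p$, $\pi\beta$, $\pi(1-\kappa-x)$. Its rotation group is finite and neither cyclic nor dihedral. So $1/p$, $\beta$ and $\kappa+x$ have denominators at most $5$. This leaves only $\mathbf H_2$ with $p=5$.

Next we exclude $\mathbf H_1$ with $p=3$ and $\sigma_5$ with $p=5$. In these cases the triangle is isosceles, with apex angle $2\pi/21$ or $2\pi/15$ at the centre of $g$. So a power of $g$ takes the centre of $R_1$ to that of $W$. Multiplying $W$ by the resulting conjugate of $R_1^{\pm1}$ gives an element $B$ that is scalar on $\mathbf e^\perp$. The ratio of its eigenvalues is $e^{2\pi i(a_2-a_j)}$ with $j=1$ or $3$, and this has order $42$ or $10$ respectively.

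On the complex line spanned by $\n_2$ and $\n_3$, the elements $B$ and $g$ therefore generate a rotation group of order $M=42$ or $M=30$. The centres of $R_2$ and $R_3$ are equidistant from its fixed point and subtend the angle $2\pi/p_1$ there. Applying the rotation through $2\pi/M$ to $\n_2$ gives a root $\n'$ with
$$|\ip{\n_2}{\n'}|^2=h^2+(X_1+2-h^2)\frac{\sin^2(\pi/M)}{\sin^2(\pi/p_1)} .$$
This equals $3.090$ or $1.453$ respectively, against Lemma~\ref{two}(b).

\subsection{The families $\mathbf S_1$, $\mathbf S_2$, $\mathbf S_4$, $\mathbf S_5$, $\mathbf E_1$, $\mathbf U_1$}\label{sec-irr}
First let the sign be $-$. No $p\ge3$ is possible for $\mathbf U_1$. For $\mathbf S_1$, $\mathbf S_2$ and $\mathbf E_1$, choose generators with $p_1=4$. Then $\ip{g^2\n_1}{\n_1}=q(\Delta-qh)$. The values of $|\Delta-qh|^2$ for all $p$ with $a_2<\kappa<a_3$ are
$$\begin{array}{c|ccccc}
p&3&4&5&6&7\\ \hline
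\mathbf S_1&&2.063&1.250&0.835&\\
\mathbf S_2&&2.333&1.300&0.764&0.632\\
\mathbf E_1&3.652&2.686&1.432&0.753&0.534
\end{array}$$
None of these equals $h^2$ or lies in $\Sigma_p$, so the groups are not discrete.

Now let the sign be $+$. Choose generators with $p_2=p_3=n$, where $n=4$ for $\mathbf S_1$ and $\mathbf S_4$, $n=5$ for $\mathbf S_2$ and $\mathbf S_5$, $n=6$ for $\mathbf E_1$, and $n=14$ for $\mathbf U_1$. Put $d=2\cos2\theta+2\cos(2\pi/n)$, which is positive for $p\ge5$. Let $n'=n$ for odd $n$, and $n'=n/2$ for even $n$.

For $j=2,3$ the element $(R_1R_j)^{n'}$ is scalar on the span of $\n_1$ and $\n_j$. It acts on the mirror of $R_1$ as a rotation, whose order $m$ is the denominator of $n'(\kappa-1/n)$. Its centre is the projection of $\n_j$ to $\n_1^\perp$. The two projections have squared norm $-d/h$ and Gram determinant $-\Delta/h$. So for $m\ge3$, Lemma~\ref{two}(a) applies to
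$$T=4\sin^2(\pi/m)\bigl(1+h\Delta/d^2\bigr).$$

As $\mathrm{Re}\,\tau\le0\le\mathrm{Im}\,\tau$, the quantity $h\Delta/d^2$ decreases with $p$ for $p\ge6$. Hence $T$ decreases along the values of $p$ with a given ratio $p/m$. For each ratio we need only compute $T$ until it falls below $1$. In the tables below, vertical lines separate the different ratios.

For $n=4$, with $p\ge7$ and $p\neq8,12$:
$$\begin{array}{c|c|c|c|cc}
p&7&10&16&20&28\\ m&14&10&8&5&7\\ \hline
\mathbf S_1&0.725&0.783&0.847&1.821&0.904\\
\mathbf S_4&0.414&0.528&0.660&1.490&0.782
\end{array}$$
For $n=5$, with $p\ge7$ and $p\ne10$:
{\small$$\begin{array}{c|c|cc|cc|cc|cc|ccc}
p&7&8&12&14&18&15&25&20&40&30&50&70\\ m&14&8&12&7&9&6&10&4&8&3&5&7\\ \hline
\mathbf S_2&.454&1.135&.382&1.001&.573&1.296&.437&2.387&.632&3.338&1.466&.784\\
\mathbf S_5&.321&.838&.311&.840&.500&1.100&.395&2.109&.593&3.071&1.394&.756
\end{array}$$}%
For $n=6$, with $p\ge7$ and $p\ne9$:
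$$\begin{array}{c|cc|cccc}
p&7&8&12&15&18&21\\ m&7&8&4&5&6&7\\ \hline
\mathbf E_1&1.447&0.988&2.647&1.695&1.173&0.858
\end{array}$$
For $n=14$, with $p\ge5$ and $p\ne7,14$:
$$\begin{array}{c|ccc|ccccc}
p&5&6&8&21&28&35&42&49\\ m&5&6&8&3&4&5&6&7\\ \hline
\mathbf U_1&3.456&1.969&0.907&3.395&2.184&1.480&1.057&0.789
\end{array}$$
Every entry violates Lemma~\ref{two}(a). So all groups in the stated ranges are non-discrete.

\subsection{The remaining fourteen groups}
Sections~\ref{sec-red} and~\ref{sec-irr} leave fourteen groups outside Table~\ref{tab}, all with sign $+$. For each we give an element $\gamma\in\Gamma$ such that $|\ip{\gamma\n_1}{\n_1}|^2\notin\Sigma_p\cup\{h^2\}$.

Put $x=1/p_1$ and $s_k=\ip{g^k\n_1}{\n_1}$. We have
$$\det(y-W)=\det(y-g)\bigl(1-\epsilon\ip{g(y-g)^{-1}\n_1}{\n_1}\bigr).$$
Letting $y$ tend to the eigenvalues of $g$ gives the squared norms of the components of $\n_1$ in the eigenspaces of $g$. With $F$ as in \eqref{F}, the result is
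$$s_k=h+\sum_\pm\nu_\pm\bigl(e^{-2\pi ik(\kappa\pm x)}-1\bigr),\qquad
\nu_\pm=\frac{\pm F(\mp x)}{4\sin(2\pi x)\sin\pi(\kappa\pm x)} .$$
Choosing generators with the stated value of $p_1$, we obtain the following.
$$\begin{array}{|lccl|c||lccl|c|}\hline
&p&p_1&\gamma&|\ip{\gamma\n_1}{\n_1}|^2&&p&p_1&\gamma&|\ip{\gamma\n_1}{\n_1}|^2\\ \hline
\mathbf S_2&6&5&g^7R_2&0.382&\sigma_5&12&5&g^5&1.918\\
\mathbf S_2&10&4&g^7&0.857&\mathbf U_1&3&14&g^{11}R_1g^{11}&2.665\\
\mathbf S_5&6&5&g^7&0.382&\mathbf U_1&4&14&g^{11}&2.120\\
\mathbf E_1&5&6&g^7&2.605&\mathbf U_1&7&14&g^3&3.851\\
\mathbf E_1&9&4&g^7&0.362&\mathbf U_1&14&14&g^3&0.625\\
\mathbf H_2&15&3&g^{10}&0.044&\mathbf U_2&18&18&g^5&0.283\\
\sigma_5&6&5&g^7&3.605&\mathbf U_3&5&30&g^4&0.619\\ \hline
\end{array}$$

Two of these words are not powers of $g$. For $g^{11}R_1g^{11}$ the inner product is $s_{22}+\epsilon s_{11}^2$. For $g^7R_2$, take $(p_1,p_2,p_3)=(5,3,3)$ and scale so that $\ip{\n_2}{\n_3}=\phi=(1+\sqrt5)/2$. Then $g^7R_2$ is the involution with polar vector $\n_2+\n_3$, and $|\ip{\n_1}{\n_2+\n_3}|=1$. So the inner product is $1-\phi^{-2}$.

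By Lemma~\ref{two}(b), none of the fourteen groups is discrete. This proves the first assertion of Theorem~\ref{main}.

\subsection{The discrete groups}\label{sec-conv}
For each of the first nine families and each listed $p$, one choice of sign is a lattice, and both are for $\mathbf H_2$ with $p=5$; see the tables in Section~3 of \cite{dpp2}. By the first assertion of the theorem, the signs must be those of Table~\ref{tab}.

For the other four groups we use the usual arithmetic argument \cite{mo1}. The trace of any word is an integer polynomial in $q^{\pm1},X_1,X_2,X_3,\tau,\bar\tau$. So it is an algebraic integer in the field $E$ that these numbers generate. An embedding of $E$ sends it to the trace of the same word for the conjugate parameters.

Suppose that the conjugate Gram matrix is positive definite for every embedding other than the identity and complex conjugation. This holds if the conjugate parameters satisfy $h^2>X_1+2$ and $\Delta<0$. The traces of $\Gamma$ then form a discrete subset of $\mathbb C$. Since $\Gamma$ is irreducible, it is discrete.

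For $\mathbf U_1$ and $\mathbf U_2$ with $p=2$, we have $E=\mathbb Q(e^{2\pi i/3},\cos(2\pi/n))$ with $n=14$ or $18$. Here $h^2=4$ and $\Delta=2\cos(2\pi/n)-1$, and the other conjugates of $\Delta$ are negative.

For $\mathbf I_1$ and $\mathbf I_2$ with $p=5$, we have $E=\mathbb Q(q)$, and $\tau=0$ or $\tau=-1+q^2-q^3$ respectively. The conjugate with $\theta=2\pi/5$ has $h^2=3.618>X_1+2$, and $\Delta=-1.176$ or $-0.449$. This completes the proof of Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Only the classical groups remain. By \eqref{circle}, a $(3,3,3)$-triangle group has $|\tau|=1$. So $D\ge0$, which is impossible for $p=2$. By \cite{par}, a group of type $(n,n,n;n)$ with $p=2$ and $W$ elliptic is discrete exactly for the stated values of $n$.
\end{proof}

\section{Tool use}
This paper was written by an AI model, without mathematical software. Each decimal in the tables is the rounded value of a closed formula given in the text.

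\end{document}
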